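# Punctured and N=2 supermoduli spaces are not projected in any genus g ≥ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every genus $g\ge2$, with any positive number of Neveu–Schwarz or Ramond punctures, no component of the moduli stack of super Riemann surfaces is projected. Earlier results required the genus to exceed the number of punctures. Together with the recent unpunctured theorem, this determines exactly which of these stacks are projected. When Ramond punctures are present, even the forgetful map to $\mathcal M_g$ has no holomorphic extension. The same holds for the moduli of N=2 super Riemann surfaces of every degree.

## 1. Introduction

Let $\mathfrak M_{g,n,2r}$ be the moduli stack of smooth super Riemann surfaces of genus $g$ with $n$ Neveu–Schwarz (NS) and $2r$ Ramond punctures, all labelled. For $2g-2+n+2r>0$ it is a smooth Deligne–Mumford superstack [FKP, Theorem A]. It is *projected* if it retracts onto its bosonic reduction. Superstring amplitudes are integrals over these stacks, with one puncture for each external state. A projection would allow the odd moduli to be integrated out holomorphically.

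### Previous results

Non-projectedness was known in the following cases.

- Donagi and Witten [DW1]: $\mathfrak M_{g,0,0}$ for $g\ge5$, the even component of $\mathfrak M_{g,1,0}$ for $g\ge2$, and $\mathfrak M_{g,n,0}$ for $1\le n\le g-1$.
- Donagi and Ott [DO1]: $\mathfrak M_{g,0,2r}$ for $g\ge5r+1\ge6$.
- Wang [Wa]: $\mathfrak M_{g,n,2r}$ with $n,r\geq 1$, for $g\ge n+5r+3$, and for $g\ge n+5r+1$ if $3$ divides $2g-2+n+2r$.
- Corrêa, Donagi and Noja [CDN, Theorem 1.1], following [DN]: both components of $\mathfrak M_{g,0,0}$ for every $g\ge3$, algebraically and holomorphically.

In each genus these results cover only finitely many pairs $(n,r)$. They cover no case with Ramond punctures in genus at most five.

### New results

Let $\mathfrak N_{g,d}$ be the stack of smooth proper $1|1$ supercurves of genus $g$ whose line bundle of odd functions has degree $d$. By [DRS] (see also [Ba, §3]), these supercurves are equivalent to N=2 super Riemann surfaces with ordered odd distributions.

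We work holomorphically, so our non-existence statements also hold algebraically.

**Theorem 1.** *Let $g\ge2$.*

1. *If $n+r\ge1$, no connected component of $\mathfrak M_{g,n,2r}$ is projected.*
2. *For every $d\in\mathbb Z$, the stack $\mathfrak N_{g,d}$ is not projected.*

**Corollary 2.** *Let $2g-2+n+2r>0$. For a connected component of $\mathfrak M_{g,n,2r}$, being split and being projected are both equivalent to*
$$g\le1\quad\text{or}\quad(g,n,r)=(2,0,0).$$

The unpunctured case $g\ge3$ of the corollary is the theorem of [CDN], which we use nowhere else.

Theorem 1 follows from two stronger statements, both local over $\mathcal M_g$. Let $\sigma$ be the forgetful map from the bosonic reduction to $\mathcal M_g$. If $n\ge1$, let $\sigma_1$ be the map to $\mathcal M_{g,1}$ that also remembers the first NS puncture.

**Theorem 3.** *Let $C$ be any smooth curve of genus $g\ge2$. Let $\mathfrak M$ be either $\mathfrak M_{g,n,2r}$ with $r\ge1$, or $\mathfrak N_{g,d}$. Let $h$ be a holomorphic map from a neighbourhood of $[C]\in\mathcal M_g$ to a complex orbifold $Y$. Suppose $h\circ\sigma$ extends to an open substack of $\mathfrak M$ containing all points with underlying curve $C$. Then $dh=0$ at $[C]$.*

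**Theorem 4.** *Let $(C,L)$ be a spin curve of genus $g\ge2$, of either parity, and let $n\ge1$. Then $\sigma_1$ does not extend to any open substack of $\mathfrak M_{g,n,0}$ containing all points with underlying spin curve $(C,L)$.*

The super period matrix with Ramond punctures is known to have poles [Wi, DO2]. Theorem 3 shows that no extension of the classical period matrix can be holomorphic along a whole fibre of $\sigma$. The hypothesis $r\ge1$ is needed, because a map $\mathfrak M_{2,n,0}\to\mathfrak M_{2,0,0}\to\mathcal M_2$ does exist.

### Method and credit

Our regluing computation parallels Barron's analysis of N=2 surfaces [Ba, §4]. She expands transition functions in the Grassmann generators. At leading order the odd components are Čech cocycles in two line bundles, and their product enters the consistency condition for the even component. In the low-genus cases she classifies, the remaining invariant is a line bundle on the body.

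We use a similar expansion with two generators and with cocycles concentrated at two points $x,y$. A projection then produces a kernel $\Phi(x,y)$ with a pole at $x=y$. We fix $C,x,y$ and let the line bundle and the punctures move. The kernel, or one of its residues, becomes a section of a bundle that has no sections.

For unpunctured N=1 surfaces, such kernels appear in the description of the obstruction class in [DW2]. Odd Schiffer variations are used in [Be]. Leading-coefficient arguments appear in [CDN] and, on $C\times C$, in [BDH]. Lemma 7 below is in the spirit of Andreotti's theory of pseudoconcave spaces.

## 2. Conventions

Bases of families are complex superspaces, possibly nonreduced. The bosonic reduction of a stack is its restriction to purely even bases. A morphism *extends* a map on the bosonic reduction if its restriction is identified with that map by a 2-isomorphism.

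Over a purely even base, a supercurve has the form $\Sigma=(C,\mathcal O_C\oplus\Pi L)$ for a line bundle $L$. Write $K=K_C$.

In the **N=2 case**, meaning $\mathfrak N_{g,d}$, there is no further structure, and we put $P=R=0$. In the **N=1 case**, meaning $\mathfrak M_{g,n,2r}$, there are disjoint reduced divisors $P=\sum p_i$ and $R=\sum q_j$ and an isomorphism $L^2\cong K(R)$.

A *standard disc* is a coordinate disc $(U,z)$ with a frame $\theta$ of $L$, containing no puncture except possibly its centre. On it put

- $e(z)=z$ if the centre lies in $P$, and $e=1$ otherwise;
- $w(z)=z$ if the centre lies in $R$, and $w=1$ otherwise.

In the N=1 case we require $\theta^{\otimes2}=dz/w$. The superconformal distribution is then spanned by $D=\partial_\theta+w\theta\partial_z$. An NS puncture has ideal $(z,\theta)$, and a Ramond divisor has ideal $(z)$. A vector field or automorphism is *admissible* if it preserves these structures. In the N=2 case all are admissible.

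There are two intrinsic kinds of odd vector field, corresponding to Barron's components $\psi^\pm$. A section $u$ of $L^{-1}$ gives the contraction $u\partial_\theta$. A section $v$ of $LK^{-1}$ gives $v\theta\partial_z$, which sends $f\in\mathcal O_C$ to $v\,df\in L$ and kills $L$. Fields of the same kind anticommute, and
$$\{u\partial_\theta,\;v\theta\partial_z\}=uv\,\partial_z+u'v\,\theta\partial_\theta.\tag{1}$$

For $i=1,2$, define line bundles $A_i$ and $E_i=KA_i^{-1}$, odd fields $G^i_u$ for sections $u$ of $A_i$, and a constant $c$ as follows.

| | $A_1$ | $A_2$ | $G^1_u$ | $G^2_v$ | $E_1$ | $E_2$ | $c$ |
|---|---|---|---|---|---|---|---|
| N=2 | $L^{-1}$ | $LK^{-1}$ | $u\partial_\theta$ | $v\theta\partial_z$ | $KL$ | $K^2L^{-1}$ | $1$ |
| N=1 | $L^{-1}$ | $L^{-1}$ | $u(\partial_\theta-w\theta\partial_z)$ | $v(\partial_\theta-w\theta\partial_z)$ | $KL$ | $KL$ | $-2$ |

The N=1 fields are intrinsic because multiplication by $w$ represents the inclusion $L^{-1}=LK^{-1}(-R)\subset LK^{-1}$. By (1) they satisfy $\{D,G^i_u\}=wu'\theta D$. They also preserve the Ramond divisors. Hence $G^i_u$ is admissible wherever $u$ is holomorphic and vanishes on $P$.

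In both cases, (1) gives
$$\{G^1_u,G^2_v\}\big|_{\mathcal O_C}=c\,w\,uv\,\partial_z.\tag{2}$$

## 3. The two-point kernel

Throughout this section, $\mathfrak U$ is an open substack of one of our moduli stacks. We assume that $\pi:\mathfrak U\to Y$ extends $h\circ\sigma$ or $h\circ\sigma_1$, where $h$ is a holomorphic map to an orbifold $Y$.

Let $\Sigma$ be a point of $\mathfrak U$ and let $\beta$ be a cotangent vector to $Y$ at $\pi(\Sigma)$. Put $\phi=h^*\beta$. This lies in $H^0(K^2)$ or $H^0(K^2(p_1))$, respectively.

### Regluing

Let $\Lambda=\mathbb C[\eta_1,\eta_2]$, with $\eta_1,\eta_2$ odd. A deformation $\mathcal X$ of $\Sigma$ over $\Lambda$ gives, through $\pi$, a $\Lambda$-point of $Y$. A function $f$ on a chart of $Y$ pulls back to
$$f(\pi(\Sigma))+\eta_1\eta_2\,df(\kappa(\mathcal X))$$
for a unique tangent vector $\kappa(\mathcal X)$ independent of $f$. This vector is natural under isomorphisms. It is holomorphic in parameters, as one sees by applying $\pi$ to a family over $T\times\operatorname{Spec}\Lambda$, with $T$ a manifold.

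Let $Z\subset U\subset C$, with $Z$ compact and $U$ open. Let $\gamma$ be an admissible $\Lambda$-automorphism of $\mathcal O_\Sigma\otimes\Lambda$ over $U\setminus Z$, equal to the identity modulo $(\eta_1,\eta_2)$.

*Regluing by $\gamma$* gives the deformation whose functions are pairs $(a,b)$, with $a$ defined off $Z$, $b$ defined on $U$, and $b=\gamma(a)$ on the overlap. Its isomorphism class is unchanged if we

- **(R1)** shrink $U$ or enlarge $Z$; or
- **(R2)** replace $\gamma$ by $\gamma'\gamma$, where $\gamma'$ is an automorphism of the same kind defined on all of $U$.

**Lemma 5.** *Suppose $\mathcal X$ is obtained by regluing on disjoint discs. Suppose one gluing map $\gamma$ is defined on a small punctured disc about a point $y\notin P\cup R$. Let $W$ be an even admissible vector field there, and put $\xi=W|_{\mathcal O_C}$. Let $\mathcal X'$ be obtained by replacing $\gamma$ with $\gamma(1+\eta_1\eta_2W)$. Then*
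$$\beta(\kappa(\mathcal X'))=\beta(\kappa(\mathcal X))+\operatorname{Res}_y(\phi\,\xi).$$

*Proof.* Reglue by $\gamma(1+tW)$ over $\Lambda[t]/(t^2)$, with $t$ even. A function $f$ with $df=\beta$ at $\pi(\Sigma)$ pulls back to
$$f_0+tf_1+\eta_1\eta_2(f_2+tf_3).$$
Setting $t=0$ gives $f_2=\beta(\kappa(\mathcal X))$.

Setting $\eta_1=\eta_2=0$ gives a family over a purely even base, where $\pi$ is $h\circ\sigma$ or $h\circ\sigma_1$. The underlying curve is reglued by $1+t\xi$. Thus $f_1=\operatorname{Res}_y(\phi\xi)$, which fixes our sign convention for Serre duality. Now substitute $t=\eta_1\eta_2$. ∎

### Definition and singularities of the kernel

Let $x\ne y$ be points outside $P\cup R$. Choose local sections $u$ of $A_1$ and $v$ of $A_2$ with simple poles at $x$ and $y$, respectively. Reglue by
$$\gamma_1=1+\eta_1G^1_u\ \text{ near }x,\qquad \gamma_2=1+\eta_2G^2_v\ \text{ near }y,$$
and call the result $\mathcal X(u,v)$.

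By (R2) and $\eta_i^2=0$, this deformation depends only on the principal parts of $u$ and $v$. These lie in the lines $(E_1)_x^{-1}$ and $(E_2)_y^{-1}$. Rescaling $\eta_1$ and $\eta_2$ shows that $\beta(\kappa(\mathcal X(u,v)))$ is bilinear in the principal parts. It therefore defines an element
$$\Phi_\beta(x,y)\in(E_1)_x\otimes(E_2)_y.$$
This element is holomorphic in $(x,y)$, linear in $\beta$, and natural under isomorphisms of $\Sigma$.

**Proposition 6.**

(a) *$\Phi_\beta$ extends to a holomorphic section of $\big(E_1(P)\boxtimes E_2(P)\big)(\Delta)$ on $C^2$, where $\Delta$ is the diagonal. If $C$ is fixed while $L$, the punctures and $\beta$ vary holomorphically over a manifold $T$, then this section is holomorphic on $C^2\times T$.*

(b) *Near the centre of a standard disc, with $\phi=\phi(z)\,dz^2$,*
$$e(x)e(y)\,\Phi_\beta(x,y)=\frac{c\,\phi(y)\,w(y)\,e(y)^2}{x-y}+B(x,y),\tag{3}$$
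*where $B$ is holomorphic. In particular, $\Phi_\beta=0$ implies $\phi=0$.*

(c) *In the N=1 case, $\Phi_\beta(y,x)=-\Phi_\beta(x,y)$.*

(d) *In the N=1 case, suppose $\phi(z)=a/z+O(1)$ on a standard disc centred at $p_1$. Then*
$$\operatorname{Res}_{y=0}\Phi_\beta(x,y)=-a/x+O(1).$$

*Proof.* (b) Let $U$ be the standard disc and $U'\Subset U$ a concentric disc. For $x,y\in U'$ put
$$u=\frac{e(z)}{z-x},\qquad v=\frac{e(z)}{z-y},$$
and form $\gamma_1,\gamma_2$ as above. Reglue by the product $\gamma_2\gamma_1$ over the annulus $U\setminus\overline{U'}$. This deformation depends holomorphically on $(x,y)$ throughout $U'\times U'$. So the value $B(x,y)$ of $\beta\circ\kappa$ on it is holomorphic.

Now suppose $x,y,0$ are distinct. Because of the factor $e$, both $\gamma_i$ are admissible on $U\setminus\{x,y\}$. By (R1), we may instead reglue by $\gamma_2\gamma_1$ on small punctured discs about $x$ and $y$.

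Near $x$ the map $\gamma_2$ is regular, so (R2) replaces $\gamma_2\gamma_1$ by $\gamma_1$. Near $y$ we use the identity
$$\gamma_2\gamma_1=\gamma_1\gamma_2\big(1+\eta_1\eta_2\{G^1_u,G^2_v\}\big).$$
There $\gamma_1$ is regular, so (R2) removes it.

The principal parts of $u$ and $v$ have coefficients $e(x)$ and $e(y)$. Lemma 5 and (2) therefore give
$$B(x,y)=e(x)e(y)\Phi_\beta(x,y)+\operatorname{Res}_{z=y}\frac{c\,\phi(z)w(z)e(z)^2\,dz}{(z-x)(z-y)}.$$
This is (3).

(a) Near the diagonal, the first assertion follows from (3). Near a point $(x_0,y_0)$ with $x_0\ne y_0$, take disjoint standard discs centred at $x_0$ and $y_0$, with functions $e_1$ and $e_2$. Use the same formulas for $u$ and $v$. Reglue by $\gamma_1$ on an annulus in the first disc and by $\gamma_2$ on an annulus in the second. This family is holomorphic in $(x,y)$, so (R1) shows that $e_1(x)e_2(y)\Phi_\beta$ extends holomorphically.

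In a family, the section is jointly holomorphic away from the divisor on which $x=y$ or one of $x,y$ is a puncture. It extends on each fibre over $T$, so its negative Laurent coefficients vanish along the smooth part of that divisor. Hartogs' theorem extends it over the remaining set, which has codimension at least two.

(c) Here $G^1=G^2$, and exchanging $\eta_1$ with $\eta_2$ changes the sign of $\kappa$.

(d) By (b) and (c), the function $S=(x-y)xy\,\Phi_\beta$ is holomorphic and symmetric, and $S(y,y)=-2ay+O(y^2)$. Hence $S=-a(x+y)$ plus terms of order at least two. The residue in question is $S(x,0)/x^2$. ∎

## 4. Sections on configuration spaces

Fix a curve $C$ of genus $g\ge2$. Let $F_m\subset C^m$ be the complement of the diagonals $\Delta_{ij}$. We first exclude essential singularities along the diagonals.

**Lemma 7.** *Let $\mathcal E$ be a holomorphic line bundle on $C^m$. Every holomorphic section $s$ of $\mathcal E$ over $F_m$ is meromorphic on $C^m$.*

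*Proof.* Assume $m\ge2$, and fix a smooth Hermitian metric on $\mathcal E$. Give $C$ the hyperbolic metric that lifts to $|dz|/(1-|z|^2)$ on the unit disc. On the disc,
$$\operatorname{dist}(z,z')=\operatorname{artanh}\frac{|z-z'|}{|1-z\overline{z'}|}.$$
For $p\in F_m$, put $\delta(p)=\min_{i<j}\operatorname{dist}(p_i,p_j)$.

Choose $\rho_0\le1/10$ so small that balls of radius $10\rho_0$ in the disc map to $C$ preserving distances. Put $\delta_0=10^{-\binom m2}\rho_0$. Suppose that $\delta(p)<\delta_0$.

*A holomorphic disc through $p$.* By the pigeonhole principle, there is $\rho\in[\delta(p),\rho_0]$ such that no distance $\operatorname{dist}(p_i,p_j)$ lies in $(\rho,10\rho]$. Being at distance at most $\rho$ is then an equivalence relation on the $p_i$.

For each class, choose a uniformizing coordinate centred at one of its members. The members then have coordinates $z_i$ with $|z_i|\le\rho$. For $|t|\le3\rho$, define $p(t)$ by replacing every $z_i$ with $z_i+t$.

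Each point moves a distance at most $3\rho/(1-16\rho^2)\le4\rho$. So points in different classes stay more than $2\rho$ apart. Points in the same class stay distinct. Hence $p(t)\in F_m$.

For $|t|=3\rho$ and $i,j$ in the same class,
$$\big|1-(z_i+t)\overline{(z_j+t)}\big|\le(1-9\rho^2)+7\rho^2=1-2\rho^2,\qquad |1-z_i\overline{z_j}|\ge1-\rho^2.$$
We have $(1-\rho^2)/(1-2\rho^2)\ge1+\rho^2$. Also, artanh is increasing and convex on $[0,1)$ and vanishes at $0$. It follows that
$$\delta(p(t))\ge(1+\rho^2)\,\delta(p)\qquad\text{for }|t|=3\rho.\tag{4}$$

*The growth estimate.* The curvature of $\mathcal E$ is bounded, and the maps $t\mapsto p(t)$ have uniformly bounded derivative. So there is a constant $b>0$, independent of $p$, such that $\log\|s(p(t))\|+b|t|^2$ is subharmonic. By the maximum principle, some $t$ with $|t|=3\rho$ satisfies
$$\|s(p(t))\|\ge \exp(-9b\rho^2)\,\|s(p)\|.\tag{5}$$

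Fix an integer $k>18b$, so that $(1+\rho^2)^k>\exp(9b\rho^2)$. If $s(p)\ne0$, then (4) and (5) show that both $\delta$ and $\|s\|\delta^k$ are strictly larger at $p(t)$ than at $p$.

Consequently, for every $0<\epsilon<\delta_0$, a positive maximum of $\|s\|\delta^k$ on the compact set $\{\delta\ge\epsilon\}$ is attained in $\{\delta\ge\delta_0\}$. Thus $\|s\|\delta^k$ is bounded on $F_m$. By Riemann's extension theorem, $s$ extends to a holomorphic section of $\mathcal E(k\sum\Delta_{ij})$. ∎

Let $s\ne0$ be a holomorphic section of $M_1\boxtimes\dots\boxtimes M_m$ over $F_m$, where the $M_i$ are line bundles on $C$. Suppose $s$ has a pole of order $k\ge1$ along $\Delta_{ij}$.

Since $\mathcal O(\Delta)|_\Delta=K^{-1}$, the leading coefficient of $s$ is a nonzero holomorphic section over $F_{m-1}$. It takes values in the product in which $M_i$ and $M_j$ are replaced by the single factor $M_iM_jK^{-k}$. We call this operation a *fusion of order $k$*.

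**Lemma 8.** *Starting from $s$, perform fusions in any order until no pole remains. This partitions $\{1,\dots,m\}$ into blocks. For each block $I$, let $k_I$ be the sum of the orders of the $|I|-1$ fusions that formed it. Then $k_I\ge|I|-1$ and*
$$H^0\Big(C,\;K^{-k_I}\otimes\bigotimes_{i\in I}M_i\Big)\ne0.$$

*Proof.* Every section that occurs is meromorphic by Lemma 7. Each fusion reduces the number of variables, so the process stops. It ends with a nonzero holomorphic section, on a full product of copies of $C$, of the exterior product of the displayed bundles. Apply the Künneth formula. ∎

Write $J^d=\operatorname{Pic}^d(C)$. Call a pair $(x,y)$ of distinct points *general* if
$$H^0(C,M^jK^{-k})=0\tag{6}$$
whenever $M^2\cong\mathcal O(x+y)$, $j\ge1$, $k\in\mathbb Z$ and $\deg(M^jK^{-k})\le1$.

**Lemma 9.** *General pairs are dense in $C^2$.*

*Proof.* In each degree at most one, the effective line bundles form a closed set of dimension at most one. For fixed $j$ and $k$, the map $M\mapsto M^jK^{-k}$ is finite. So the bundles $M\in J^1$ violating (6) form a closed set of dimension at most one, and so do their squares in $J^2$.

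The image of $(x,y)\mapsto\mathcal O(x+y)$ has dimension two, because $g\ge2$. The non-general pairs therefore lie in a countable union of proper closed subvarieties of $C^2$. ∎

## 5. Proof of Theorem 3

Fix $\beta\in T^*_{h([C])}Y$. By Proposition 6(b), it suffices to show that $\Phi_\beta=0$.

We use standard facts about Jacobians. Pullback along an Abel map $q\mapsto L_0(q)$ identifies $\operatorname{Pic}^0(J^d)$ with $\operatorname{Pic}^0(C)$, independently of $L_0$. Let $\mathcal P$ be a Poincaré bundle on $C\times J^d$, and write $\mathcal P_x=\mathcal P|_{\{x\}\times J^d}$. Then
$$Q=\mathcal P_y\otimes\mathcal P_x^{-1}\in\operatorname{Pic}^0(J^d)$$
corresponds to $\mathcal O_C(y-x)$.

### The N=2 case

The bundle $\mathcal P$ defines a family of supercurves over $J^d$, all with underlying curve $C$. Fix $x\ne y$. Since $E_1=KL$ and $E_2=K^2L^{-1}$, the value $\Phi_\beta(x,y)$ is a holomorphic section of $Q^{-1}$ over $J^d$, up to a constant one-dimensional factor.

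This bundle is a nontrivial element of $\operatorname{Pic}^0(J^d)$, so it has no nonzero section. Hence $\Phi_\beta=0$.

### The Ramond case

Put $m=n+2r$ and $d=g-1+r$. Define
$$\alpha:C^m\to J^{2d},\quad (p,q)\mapsto K\big(\textstyle\sum q_j\big),\qquad\qquad \mu:J^d\to J^{2d},\quad L\mapsto L^2.$$
Let $X=C^m\times_{J^{2d}}J^d$, with projections $\nu:X\to C^m$ and $\lambda:X\to J^d$. The map $\nu$ is finite étale.

Since $r\ge1$, the map $\alpha$ is surjective on fundamental groups. So $X$ and $X^\circ=\nu^{-1}(F_m)$ are connected. The space $X^\circ$ parametrizes all points of $\mathfrak M$ with underlying curve $C$.

Locally over $X$ there is a tautological family $\mathcal L$ of line bundles on $C$, with an isomorphism $\mathcal L^2\cong K(\sum q_j)$. Two such families are locally isomorphic, by an isomorphism unique up to sign. For fixed $x\ne y$, the bundles $\mathcal L_x\otimes\mathcal L_y$ therefore glue to a line bundle $H$ on $X$.

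**Claim.**
$$\nu_*H\cong\bigoplus_{M^2\cong\mathcal O(x+y)}\mathcal O_C^{\boxtimes n}\boxtimes M^{\boxtimes2r}.\tag{7}$$

To prove this, write $H=\mathcal L_x^2\otimes(\mathcal L_y\otimes\mathcal L_x^{-1})$. The first factor is $\nu^*(\mathcal O_C^{\boxtimes n}\boxtimes\mathcal O(x)^{\boxtimes2r})$. The second is $\lambda^*Q$. Indeed, two local identifications of $\mathcal L$ with the pullback of $\mathcal P$ differ by a unit on the base, which cancels in the quotient.

By base change, $\nu_*\lambda^*Q=\alpha^*\mu_*Q$. After a choice of origins, $\mu$ is multiplication by two. So $\mu_*Q$ is the direct sum of the bundles $Q'\in\operatorname{Pic}^0(J^{2d})$ with $\mu^*Q'\cong Q$.

These correspond to the bundles $\tau\in\operatorname{Pic}^0(C)$ with $\tau^2\cong\mathcal O(y-x)$, and $\alpha^*Q'\cong\mathcal O_C^{\boxtimes n}\boxtimes\tau^{\boxtimes2r}$. The projection formula now gives (7), with $M=\tau(x)$.

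By Proposition 6(a) and naturality, $\Phi_\beta(x,y)$ is a section of $H$ over $X^\circ$ whose only singularities are simple poles along $p_i=x$ and $p_i=y$. By (7), it amounts to a collection of holomorphic sections over $F_m$ of the bundles
$$(M^2)^{\boxtimes n}\boxtimes M^{\boxtimes2r},\qquad M^2\cong\mathcal O(x+y).$$

Let $(x,y)$ be general, and suppose one of these sections is nonzero. Apply Lemma 8 and choose a block containing a Ramond index. Say it has $a\ge1$ Ramond indices and $b$ NS indices. Then $M^{a+2b}K^{-k}$ has a nonzero section for some $k\ge a+b-1$. But
$$\deg\big(M^{a+2b}K^{-k}\big)\le a+2b-2(a+b-1)=2-a\le1,$$
which contradicts (6).

Thus $\Phi_\beta(x,y)=0$ for all general pairs. By Lemma 9, $\Phi_\beta=0$. ∎

## 6. Proof of Theorem 4

Suppose $\sigma_1$ extends. Apply Section 3 with $Y=\mathcal M_{g,1}$ and $h$ the identity, so that $\beta=\phi\in H^0(K^2(p_1))$. Keep $(C,L)$ fixed and let $p$ range over $F_n$.

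In Steps 1 and 2, fix $\phi\in H^0(K^2)$, independent of $p$. Then $\Phi_\phi(x,y;p)$ is a holomorphic section of $L^3\boxtimes L^3\boxtimes\mathcal O_C^{\boxtimes n}$ over $F_{n+2}$. By Lemma 7 it is meromorphic on $C^{n+2}$.

**Step 1. $\Phi_\phi$ has no pole along any divisor $p_i=p_j$.**

Suppose it has one. Perform fusions among the $p$ variables only, until no pole between them remains. The result is a nonzero section $\Psi(x,y;z_1,\dots,z_l)$ over $F_{l+2}$ of
$$L^3\boxtimes L^3\boxtimes K^{-k_1}\boxtimes\dots\boxtimes K^{-k_l}.$$
Here all $k_i\ge0$, and after renumbering $k_1\ge1$. The section $\Psi$ is antisymmetric in $x,y$ and has no pole along $z_i=z_{i'}$. Let $j\ge0$ be its pole order along $z_1=x$. By antisymmetry, this is also its pole order along $z_1=y$.

By Lemma 9, we can fix a general pair $(x,y)$ and further distinct points $z_2,\dots,z_l$ such that $\Psi$ is not identically zero in $z_1$. This gives a nonzero section of $K^{-k_1}(jx+jy)$, so $j\ge1$. By (6), this bundle has degree at least two. Hence $2j\ge2+k_1(2g-2)\ge4$, and $j\ge2$.

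Now let all the variables move again. Apply Lemma 8 to $\Psi$, beginning with the fusion of $x$ and $z_1$. All bundles involved are powers of $L$. The first fusion produces the exponent
$$3-2k_1-2j\le-3.$$

Each further variable in the final block containing $x$ requires one further fusion, which lowers the exponent by at least two. So $y$, if it lies in this block, contributes at most $3-2=1$. Each other $z_i$ in the block contributes at most $-2$. The final exponent is therefore negative. A negative power of $L$ has no sections, which contradicts Lemma 8.

**Step 2. $\Phi_\phi$ is independent of $p$.**

For fixed $x\ne y$, Step 1 and Proposition 6(a) show that $\Phi_\phi(x,y;\cdot)$ is a holomorphic section of $\mathcal O(x+y)^{\boxtimes n}$ on all of $C^n$. For $(x,y)$ in a dense open set, $H^0(\mathcal O(x+y))$ consists of the constants. This proves the assertion.

In particular, $\Phi_\phi(\cdot,\cdot\,;p)$ has no pole along $y=p_1$. To see this, compare it with $\Phi_\phi(\cdot,\cdot\,;p')$ for a configuration $p'$ not containing the point $p_1$.

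**Step 3. Differentials with a pole at $p_1$.**

Since $H^1(K^2)=0$, there is an exact sequence of vector bundles on $F_n$ with fibres
$$0\to H^0(K^2)\to H^0(K^2(p_1))\to K_{p_1}\to0.$$
For $\phi$ in the middle term, Proposition 6(a) and (d) give
$$\operatorname{Res}_{y=p_1}\Phi_\phi\in H^0(C,KL(P))\otimes L_{p_1}.$$
This residue is linear in $\phi$ and holomorphic in $p$. By Step 2 it vanishes on $H^0(K^2)$, so it factors through $K_{p_1}$. By Proposition 6(d), the induced map on $K_{p_1}$ is nonzero.

Since $LK^{-1}=L^{-1}$, we obtain a nonzero holomorphic section $\Theta(x;p)$ over $C\times F_n$ of
$$(KL)_x\otimes L_{p_1}^{-1}\otimes\mathcal O\big(\textstyle\sum_i\{x=p_i\}\big).$$

Choose $x$ such that $\Theta(x;\cdot)\not\equiv0$ and $L\not\cong\mathcal O(x)$. The second condition excludes at most one point. Then $\Theta(x;\cdot)$ is a nonzero holomorphic section over $F_n$ of
$$L^{-1}(x)\boxtimes\mathcal O(x)^{\boxtimes(n-1)}.$$

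Apply Lemma 8, and let $b$ be the size of the block containing the first index. Then $L^{-1}K^{-k}(bx)$ has a nonzero section for some $k\ge b-1$. Its degree is at most
$$(1-g)+b-2(b-1)=3-g-b.$$
This is negative unless $g=2$ and $b=1$. In that case $k=0$ and the bundle is $L^{-1}(x)$, which is nontrivial of degree zero. In every case the bundle has no nonzero section, a contradiction. ∎

## 7. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Composing a projection with $\sigma$ or $\sigma_1$ would extend that map.

For $\mathfrak N_{g,d}$, this contradicts Theorem 3 with $h$ the identity of $\mathcal M_g$.

For $r\ge1$, the space $X^\circ$ of Section 5 is connected. So a component of $\mathfrak M_{g,n,2r}$ that contains one point with underlying curve $C$ contains all of them, and Theorem 3 applies again.

For $r=0$ and $n\ge1$, the space $F_n$ is connected. So every component contains all the points over some spin curve $(C,L)$, and Theorem 4 applies. ∎

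*Proof of Corollary 2.* A split superstack is projected. If $g\ge2$ and $(g,n,r)\ne(2,0,0)$, then no component is projected. This is Theorem 1 in the punctured case and [CDN, Theorem 1.1] in the unpunctured case.

The remaining cases are split by a standard argument. Put $m=n+2r$. The coarse space $M_{g,m}$ is affine in each case:

- $M_{0,m}$ is the complement of a hyperplane arrangement.
- $M_{1,1}=\mathbb A^1$, and $\mathcal M_{1,m+1}\to\mathcal M_{1,m}$ is an affine morphism for $m\ge1$.
- $M_2$ is affine [Ig].

The bosonic reduction of $\mathfrak M_{g,n,2r}$ is proper and quasi-finite over $\mathcal M_{g,m}$, so its coarse space is also affine. In characteristic zero its higher coherent cohomology therefore vanishes. The successive obstructions to splitting lie in first cohomology groups of vector bundles on the reduction ([Gr], [DW1, §2]), so they all vanish. ∎

**Remark.** Every test family above has at most two odd parameters. In the N=1 case it therefore factors through the substack cut out by the cube of the odd ideal. The proof of Theorem 1(1) thus shows that the primary obstruction class $\omega_2$ is already nonzero on every component.
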